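# Inverse-square law for the Kondo temperature in ballistic point contacts due to diffraction at the rim of the orifice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kondo temperature $T_K$ of magnetic impurities is studied in the hard-wall point contact of Zaránd and Udvardi, for which a numerical fit gave $\langle T_K\rangle\sim d^{-\alpha}$ with $\alpha=2.2\pm0.5$. We prove that for a neck of fixed length and a large convex orifice the local density of states converges to that of a straight edge, uniformly in position and without energy averaging. The leading and next to leading logarithmic scaling equations then give the distribution of the enhanced Kondo temperatures, even for contacts much smaller than the screening cloud. With the standard point-contact weighting, $\alpha=2$ exactly. The enhancement comes from the rim, and the largest $T_K$ becomes independent of the contact size.

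---

In break junctions of dilute Mn alloys the zero-bias Kondo peak broadens as the diameter $d$ of the point contact (PC) is reduced, with an apparent $T_K\sim d^{-2}$ [1]. Zaránd and Udvardi [2] traced this to fluctuations of the local density of states (LDOS). Their transfer-matrix calculation, for a neck of fixed length and small radii, gave $\alpha=2.2\pm0.5$. The weaker effect in CuFe supports the mechanism [3], but later reviews still rest on this numerical estimate [4,5]. To our knowledge the exponent has not been derived.

In this Letter we solve the model of Ref. [2] in the limit of a large orifice. We obtain the exponent, its amplitude and the distribution of the enhanced Kondo temperatures, for any smooth convex orifice. The many-body input is the scaling equation of Ref. [2], and the rest is proved. The main difficulty is that the screening length $v_F/T_K$, about a millimeter in bulk CuMn, far exceeds $d$. The LDOS is therefore needed at a sharp energy, where paths that cross the contact many times all interfere.

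Distributions of $T_K$ have been studied in disordered metals and chaotic dots [6], where an ensemble average is available. For a clean surface, the effect of Friedel oscillations on $T_K$ was pointed out by Zaránd (see Ref. [7]). That a rim acts locally as a straight edge is the locality principle of Keller's diffraction theory [8], and we prove it here for the LDOS. We adapt the Rellich identity that Chandler-Wilde and Monk used for surfaces without holes [9], a Fourier-space norm of the kind used for flat screens [10], and the weighted radiation identities of Refs. [11].

We set $\hbar=2m=k_F=1$ and write $\mathbf r=(\mathbf x,z)$. Free electrons fill the half-spaces $|z|>L/2$ and the tube $\Sigma\times[-L/2,L/2]$. Their wave functions vanish on the remaining *screen*, whose surface consists of two flat *flanges* and the *wall* of the tube. The length $L\ge0$ is fixed, and $\Sigma=R\Sigma_1$ with $\Sigma_1$ smooth, bounded and convex. In Ref. [2], $\Sigma$ is a disk of radius $R$.

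An impurity with a local exchange coupling sees the contact only through the LDOS. Divided by its bulk value, this is

$$\nu(\xi,\mathbf r)=\frac{4\pi}{k}\,{\rm Im}\,G(\mathbf r,\mathbf r),\qquad G=(-\Delta-k^2-i0)^{-1},\qquad k^2=1+\xi, \tag{1}$$

for $|\xi|\le D<1$. Let $x$ be the signed distance of $\mathbf x$ from $\partial\Sigma$, positive inside. Then $\rho=(x^2+z^2)^{1/2}$ is the distance from the *rim* $\partial\Sigma\times\{0\}$, and $z'=|z|-L/2$ is the height above the nearer flange. Constants implied by $\lesssim$ depend only on $L$, $D$ and $\Sigma_1$.

Let $\nu_e(\xi;x,z)$ be the LDOS near a semi-infinite plate $\{x\le0,\ |z|\le L/2\}$. Let $\nu_f$ be the Friedel profile, equal to $1-\sin(2kz')/2kz'$ for $x<0$ and to $1$ otherwise. Our first result is that *there is an $a>0$ such that, for all $\mathbf r$ and $\xi$,*

$$|\nu-\nu_e|\lesssim R^{-a}, \tag{2}$$

$$|\nu-\nu_f|+|\nu_e-\nu_f|\lesssim\rho^{-3/16}. \tag{3}$$

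The proof uses three standard facts. Put $\|g\|_{\pm s}=\|\langle\mathbf r-\mathbf r_0\rangle^{\pm s}g\|_2$, where $\langle \mathbf r\rangle=(1+r^2)^{1/2}$ and $\mathbf r_0$ is arbitrary.

(i) For $s>1/2$ the free resolvent obeys $\|G_0g\|_{-s}\lesssim\|g\|_s$. In two or three dimensions, the $L^2$ norm of $\hat g$ on a sphere of radius of order one is $\lesssim\|g\|_s$ (the trace theorem) [12].

(ii) Let $(-\Delta-k^2)u=f$, with $u=0$ on the screen. On a unit ball, the supremum of $u$ and its Hölder norm with some exponent $\mu>0$ are bounded by the $L^2$ norms of $u$ and $f$ on the doubled ball [13].

(iii) For a bounded orifice or obstacle, outgoing solutions exist, are unique and depend continuously on $k$.

The integrations by parts below are valid for $L>0$, because the edge singularities of $\nabla u$ are square integrable on the surface. The resulting inequalities are uniform as $L\to0$ and so hold at $L=0$ too. From now on $s=9/16$.

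We first show that the resolvent does not grow with the orifice:

$$\|Gg\|_{-s}\lesssim\|g\|_s. \tag{4}$$

Take the slab $S=\{|z|<h\}$ with $h=L/2+1$, and Fourier transform in $\mathbf x$. Let $\kappa=(p^2-k^2)^{1/2}$ for $p>k$ and $\kappa=-i(k^2-p^2)^{1/2}$ for $p<k$. For a function $v$ on $S$, continued by zero into the screen, define

$$[v]^2=\int d^2p\,\Big\{\int_{-h}^h\big(|\partial_z\hat v|^2+|\kappa|^2|\hat v|^2\big)dz+|\kappa|\sum_\pm|\hat v(\mathbf p,\pm h)|^2\Big\}.$$

Continue a boundary value $f$ outward by $\widehat{Ef}=\hat f\,e^{-\kappa(|z|-h)}$. We claim that

$$\|v\|_{-s}\lesssim[v],\qquad\|Ef\|_{-s}^2\lesssim\int|\kappa||\hat f|^2d^2p. \tag{5}$$

For $0<\sigma<1$ the function $|\kappa|^{-2\sigma}$ is integrable across $p=k$. The planar trace theorem and duality therefore give

$$\|\langle\mathbf x-\mathbf x_0\rangle^{-s_1}f\|_2^2\lesssim\int|\kappa|^{2\sigma}|\hat f|^2d^2p\qquad(s_1>1/2). \tag{6}$$

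The first bound in Eq. (5) follows by taking $\sigma=1/2$ and using, for $|\kappa|<1$,

$$\int_{-h}^h|\hat v|^2dz\lesssim|\hat v(\mathbf p,h)|^2+\int_{-h}^h|\partial_z\hat v|^2dz. \tag{7}$$

The part of $Ef$ with $p<k$ is a superposition of plane waves on the sphere of radius $k$. Its amplitude has squared norm proportional to $\int_{p<k}|\kappa||\hat f|^2$, so the three-dimensional trace theorem bounds it. For $p>k$ write $s=s_1+s_2$ with $s_2=1/32$, and apply Eq. (6) with $\sigma=1-s_2$. Since

$$\int_h^\infty\langle z-z_0\rangle^{-2s_2}e^{-2\kappa(z-h)}dz\lesssim\kappa^{2s_2-1},$$

Eq. (5) follows.

Now let $g$ have compact support, and put $u=Gg$, $\gamma=\|g\|_s$ and $v=u|_S$. In the slab $v$ decays as $|\mathbf x|^{-2}$, so $[v]$ is finite. Define

$$\varphi_\pm(\mathbf p)=\int_h^\infty e^{-\kappa(t-h)}\hat g(\mathbf p,\pm t)\,dt.$$

In the region $\pm z>h$ we have $u=G_0(g1_{\pm z>h})+Ef_\pm$, with $\hat f_\pm=\hat v(\mathbf p,\pm h)-\varphi_\pm/2\kappa$. Hence $\partial_n\hat v=\varphi_\pm-\kappa\hat v$ on $z=\pm h$. The dual of Eq. (5), together with the Schwarz inequality for $p>k$, gives

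$$\int\big(|\kappa|+|\kappa|^{-1}\big)|\varphi_\pm|^2d^2p\lesssim\gamma^2. \tag{8}$$

By (i), (5) and (8), it is enough to show that $[v]\lesssim\gamma$.

Multiplying the wave equation by $\bar v$ gives

$$\iint\big(|\partial_z\hat v|^2+\kappa^2|\hat v|^2\big)+\sum_\pm\int\kappa|\hat v|^2=O(\gamma[v]). \tag{9}$$

The imaginary part bounds the outgoing flux: $\sum_\pm\int_{p<k}|\kappa||\hat v|^2\lesssim\gamma[v]$. Multiplying instead by $2z\partial_z\bar v+\bar v$ gives

$$2\int_S|\partial_zv|^2+\frac L2\int_{\rm flanges}|\partial_zv|^2={\rm Re}\int_Sg\,(2z\partial_z\bar v+\bar v)+\sum_\pm\int\Big[h\big(|\partial_n\hat v|^2-\kappa^2|\hat v|^2\big)+{\rm Re}\,\bar{\hat v}\,\partial_n\hat v\Big]. \tag{10}$$

The wall does not contribute, because its normal has no $z$ component. This is why the size of the orifice drops out.

Insert the boundary condition. The terms containing $g$ or $\varphi_\pm$ are $O(\gamma[v]+\gamma^2)$, by Eqs. (5) and (8). What remains of the bracket is $-\kappa|\hat v|^2$ for $p>k$. For $p<k$ it is $2h|\kappa|^2|\hat v|^2$, which the flux bound controls. Thus

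$$\int_S|\partial_zv|^2+\sum_\pm\int|\kappa||\hat v|^2\lesssim\gamma[v]+\gamma^2 .$$

Equation (7) extends this bound to $\iint_{p<k}|\kappa|^2|\hat v|^2$, and the real part of Eq. (9) extends it to $p>k$. So $[v]^2\lesssim\gamma[v]+\gamma^2$, which proves Eq. (4).

We need three consequences of Eq. (4).

- It also holds for sources $g_0+\nabla\cdot\mathbf g_1$, with $\|g_0\|_s+\|\mathbf g_1\|_s$ on the right. To see this, write $G=(1-\Delta)^{-1}+(1+k^2)G(1-\Delta)^{-1}$.
- The kernel ${\rm Im}\,G(\mathbf r,\mathbf r')$ solves the homogeneous equation in both variables. By (ii) it is uniformly bounded and Hölder continuous. In particular $\nu\le M$ for a constant $M$.
- If an outgoing trial function $\tilde u$ vanishes on the screen and $(-\Delta-k^2)\tilde u=g+f$, then its error $\tilde u-Gg=Gf$ is controlled by the residual $f$.

Consider next a point $\mathbf r_0$ with $z_0\ge0$ and $\rho\gg1+L^2$. The directions from $\mathbf r_0$ to the rim form a convex spherical curve, whose length is at most $2\pi$. Choose a smooth angular function $B$ that equals $1$ within an angle $\theta=\rho^{-1/2}$ of this curve. It can be taken to have support of solid angle $O(\theta)$ and $n$th derivatives $O(\theta^{-n})$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ beyond $2$, and put

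$$\psi(\mathbf r)=\Big\{1-B\big[1-\chi(4|\mathbf r-\mathbf r_0|/\rho)\big]\Big\}\,G_0(\mathbf r,\mathbf r_0).$$

The wall is seen within an angle $O(L/\rho)\ll\theta$ of the rim. Hence $\psi$ vanishes near the wall and along the rays behind it.

The residual of $\psi$ lies in the support of $B$ and has two parts. One is $O(\rho^{-2})$ and sits at distances of order $\rho$. The other is $O(\theta^{-2}|\mathbf r-\mathbf r_0|^{-3})$ and sits at distances beyond $\rho/4$. Its squared $s$-norm is therefore

$$\lesssim\theta\rho^{2s-1}+\theta^{-3}\rho^{2s-3}\lesssim\rho^{-3/8}.$$

Let $\mathcal S$ be the shadow that the upper flange casts from $\mathbf r_0$ into $z<L/2$. It is empty if $z_0\le L/2$. Let $\bar{\mathbf r}$ be the mirror image of $\mathbf r$ in the plane $z=L/2$, and define

$$\tilde u(\mathbf r)=\begin{cases}\psi(\mathbf r)-(\psi1_{\mathcal S})(\bar{\mathbf r}),&z>L/2,\\ \psi(\mathbf r)\,[1-1_{\mathcal S}(\mathbf r)],&z<L/2.\end{cases}$$

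This function vanishes on the screen. The truncation creates no new residual, because $\psi=0$ near the lateral boundary of the shadow. Reflection only moves the residual closer to $\mathbf r_0$. By Eq. (4) and (ii), $\tilde u-G(\cdot,\mathbf r_0)$ is $O(\rho^{-3/16})$ at $\mathbf r_0$.

If $z'\le\rho/8$, the image term at $\mathbf r_0$ gives exactly the Friedel term of $\nu_f$. Otherwise both are $O(1/\rho)$. This proves Eq. (3) for $\nu$.

Near the rim we compare the contact with a convex obstacle. Put the origin at the rim point nearest to $\mathbf r_0$, and center the norms there. With $x_1$ along the inward normal, the orifice is locally $x_1>\beta(x_2)$, where $\beta(0)=\beta'(0)=0$ and $|\beta''|\lesssim1/R$. Set

$$\ell=R^{1/4},\qquad\rho_0=R^{1/400},\qquad K=[-4\ell,0]\times[-4\ell,4\ell]\times[-L/2,L/2].$$

Suppose $\rho\le\rho_0$. Let $g$ be the uniform probability density on the ball of radius $1/\rho_0$ about $\mathbf r_0$, so that $\gamma:=\|\langle\mathbf r\rangle^{3/2}g\|_2\lesssim\rho_0^3$. Let $u=G_Kg$ be the outgoing solution that vanishes on $K$, and write $u=e^{ikr}U$ and $Z=rU$. Then

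$$-\partial_r^2Z-2ik\,\partial_rZ-r^{-2}\Delta_{S^2}Z=re^{-ikr}g.$$

Multiply by $2r^m\partial_r\bar Z$ with $0<m<2$ and take the real part. The term with $k$ drops out and the terms at infinity vanish, leaving

$$\int\big[mr^{m-1}|\partial_rZ|^2+(2-m)r^{m-3}|\nabla_{S^2}Z|^2\big]dr\,d\omega+\int_{\partial K}r^{m-1}(\mathbf r\cdot\mathbf n)|\partial_nu|^2=2\,{\rm Re}\int r^{m+1}e^{-ikr}g\,\partial_r\bar Z\,dr\,d\omega .$$

Here $\mathbf n$ points out of $K$, and $\mathbf r\cdot\mathbf n\ge0$ because $K$ is convex and contains the origin. The Schwarz and Hardy inequalities give

$$\int\big(r^{m-1}|\nabla U|^2+r^{m-3}|U|^2\big)d^3r\lesssim\gamma^2. \tag{11}$$

Take $m=15/8$. On a shell $t<r<2t$, Eq. (11) gives $\int|\nabla U|^2\lesssim\gamma^2t^{1-m}$ and $\int|U|^2\lesssim\gamma^2t^{3-m}$. On the thin part $|z|\le2\ell^{-1/2}r$ of the shell, the Sobolev inequality in the polar angle improves the second bound by a factor $\ell^{-1/2}$. We can thus remove the waves that graze the screen, with the cutoff

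$$\Theta=1-[1-\chi(r/\ell)]\,\chi(\ell^{1/2}|z|/r).$$

The residual of $\Theta u$ is

$$f=-e^{ikr}\big(2ikU\partial_r\Theta+2\nabla\Theta\cdot\nabla U+U\Delta\Theta\big).$$

It lives in the thin parts of the shells with $r\ge\ell$. There $|\nabla\Theta|\lesssim\ell^{1/2}/r$ and $|\Delta\Theta|\lesssim\ell/r^2$, while $\partial_r\Theta$ is $O(1/\ell)$ and confined to $r\le2\ell$. Summing over dyadic shells,

$$\|f\|_s^2\lesssim\gamma^2\Big[\ell^{2s+1/2-m}+\ell^{3/2}\sum_{t\ge\ell}t^{2s-1-m}\Big]\lesssim\gamma^2\ell^{-1/4}.$$

Now bend the edge by $\Phi(\mathbf r)=\mathbf r+\beta(x_2)\chi(r/2\ell)\,\mathbf e_1$. For $r\le2\ell$ this is a volume-preserving shear that maps $K$ onto the screen. For $r\ge2\ell$ and $|z|\le L/2$ we have $\Theta=0$. So $\tilde u=(\Theta u)\circ\Phi^{-1}$ vanishes on the whole screen, and it is a trial function for the source $\tilde g=g\circ\Phi^{-1}$.

The Jacobian matrix of $\Phi$ differs from the identity by $O(\ell/R)$, and only for $r\le4\ell$. In that ball Eq. (11) with $m=1$ bounds the $H^1$ norm of $\Theta u$ by $O(\gamma\ell)$. Bending therefore adds a residual $f_0+\nabla\cdot\mathbf f_1$ of $s$-norm $O(\gamma\ell^3/R)$. Equation (4) now gives

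$$\Big|\int\tilde g\,G\tilde g-\int g\,G_Kg\Big|\lesssim\gamma^2\big(\ell^{-1/8}+\ell^3/R\big)\lesssim R^{-1/64}. \tag{12}$$

By Hölder continuity, ${\rm Im}\int\tilde gG\tilde g={\rm Im}\,G(\mathbf r_0,\mathbf r_0)+O(\rho_0^{-\mu})$.

Equation (12), with the same $K$ and $g$, also holds for every larger contact and every rim point. So $\nu$ has a limit as $R\to\infty$ at fixed $(x,z)$, approached at a power rate uniformly for $\rho\le\rho_0$. The limit is continuous. It equals $\nu_e$, since the heat kernels, and hence the spectral measures, converge to those of the plate. Equation (3) passes to the limit and covers the region $\rho>\rho_0$. This completes the proof of Eqs. (2) and (3).

For a thin screen the limit is explicit. Its modes are $J_{n/2}(k\rho\sin\vartheta)\sin(n\phi/2)\,e^{ikx_2\cos\vartheta}$, with $\phi$ measured from the screen. The identity $\int_0^{\pi/2}J_{n/2}^2(k\rho\sin\vartheta)\sin\vartheta\,d\vartheta=(2k\rho)^{-1}\int_0^{2k\rho}J_n$ [14] gives

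$$\nu_e=\frac1{k\rho}\sum_{n\ge1}\sin^2\frac{n\phi}2\int_0^{2k\rho}J_n(t)\,dt\qquad(L=0). \tag{13}$$

We turn to the Kondo temperature. Let $y=1/j$ be the inverse dimensionless coupling at the running cutoff $D'=De^{-t}$, and let $\bar\nu(t)=[\nu(D')+\nu(-D')]/2$. The scaling equation of Ref. [2] reads

$$\frac{dy}{dt}=-2\bar\nu+\frac{2\lambda I}y,\qquad I=\int_0^1\frac{\nu(uD')\nu(-D')+\nu(-uD')\nu(D')}{(1+u)^2}\,du, \tag{14}$$

with $y(0)=2\Lambda$. Here $\lambda=0$ in leading and $\lambda=1$ in next to leading logarithmic order.

We define $T_K$ as the cutoff at which $y$ reaches $y_c$, and set $T_K=0$ if it never does. We take $y_c=0$ for $\lambda=0$, and a fixed $y_c\ge2M$ for $\lambda=1$. The profiles $\nu_e$, $\nu_f$ and $1$ define $T_e(x,z)$, $T_f$ and the bulk value $T_K^*$. For $\lambda=0$, $T_K^*=De^{-\Lambda}$.

Let $\nu_1$ be one of these three profiles, and let $|\nu_2-\nu_1|\le\epsilon$ at all energies, with $\epsilon$ small. We show that for large $\Lambda$

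$$|\ln(T_1/T_2)|\lesssim\epsilon\Lambda\qquad\text{whenever}\quad\max(T_1,T_2)\ge De^{-2\Lambda}. \tag{15}$$

The three profiles are continuous in $\xi$ uniformly in position. For $\nu_f$ this is explicit, and for $\nu_e$ it follows from Eq. (3) and continuity on compact sets. Hence $\bar\nu_1(t)\to q=\nu_1(0)$ uniformly as $t\to\infty$.

Since $I\le M\bar\nu$, we have $-2\bar\nu\le\dot y\le-\bar\nu$. Reaching $y_c$ by $t=2\Lambda$ therefore requires $q\ge2/5$. Both solutions then obey $y\ge\Lambda$ for $t\le\Lambda/2M$, and $\dot y\le-1/3$ afterwards. For $\lambda=1$ this gives $\int dt/y^2\lesssim1$. Subtracting the two equations,

$$|\dot y_1-\dot y_2|\lesssim\epsilon+\lambda\,\frac{|y_1-y_2|}{y_1y_2}.$$

By Gronwall's inequality, $|y_1-y_2|\lesssim\epsilon\Lambda$ until one solution reaches $y_c$. The other follows within a time $O(\epsilon\Lambda)$, which proves Eq. (15).

The term with $\lambda$ changes $y$ only by $O(\ln\Lambda)$. So for $q\ge2/5$ and $\Lambda\to\infty$,

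$$T_1=D\exp[-\Lambda/(q+o(1))]. \tag{16}$$

The enhancement exponent is thus $(1-1/q)\Lambda$. The closed formula for $T_K/T_K^*$ in Ref. [2] gives $(q-1)\Lambda$, which agrees only to first order in $q-1$.

To average over impurity positions we use the classical PC weight of an isotropic scatterer [15]. It is $W=(\Omega/2\pi)^2$, where $\Omega$ is the solid angle subtended by the nearer mouth, and $W=1$ in the tube. Since $\Omega/2\pi$ is the Poisson integral of the orifice, Plancherel's theorem gives

$$V=\int W\,d^3r=\frac1{2\pi}\int_\Sigma\!\int_\Sigma\frac{d^2x\,d^2x'}{|\mathbf x-\mathbf x'|}+L|\Sigma|.$$

For a disk the first term is $8R^3/3$, the effective volume used in Ref. [2]. Averages and probabilities below refer to the density $W/V$.

The weight for a straight edge is $w=[\frac12+\frac1\pi\arctan(x/z')]^2$ for $z'>0$, and $w=1$ in the tube. Define the size-independent quantities

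$$N(T)=\iint_{T_e>T}w\,dx\,dz,\qquad A=\int_{2T_K^*}^\infty N(T)\,dT,\qquad q_*=\sup_{x,z}\nu_e(0;x,z).$$

By Eq. (3), $q_*\ge\max\nu_f>1.217$. Let $P$ be the perimeter of $\Sigma$.

Our main result is the following. *There are $b>0$ and $\Lambda_0$ such that, as $R\to\infty$, uniformly for $\Lambda_0\le\Lambda\le R^b$ and $T\ge2T_K^*$,*

$$e^{-\delta}N(e^\delta T)\le\frac VP\,{\rm Prob}(T_K>T)\le e^\delta N(e^{-\delta}T),\qquad\delta\to0, \tag{17}$$

$$\big\langle(T_K-2T_K^*)_+\big\rangle=(1+o(1))\frac PVA,\qquad\langle T_K\rangle=(1+o(1))\Big(T_K^*+\frac PVA\Big). \tag{18}$$

*Moreover, $\sup_{\mathbf r}T_K=(1+o(1))\sup T_e$. For $\Lambda\to\infty$, both $A$ and $\sup T_e$ equal*

$$D\exp[-\Lambda/q_*+o(\Lambda)]. \tag{19}$$

For the proof, choose $b$ small and let $\delta$ denote a quantity that tends to zero and may change from line to line. By Eqs. (2) and (15), $T_K=e^{O(\delta)}T_e$ wherever either exceeds $T_K^*$. This gives the statement about suprema.

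By Eqs. (3) and (15), a value of $T_K$ or $T_e$ above $\frac32T_K^*$ can occur in only two regions. One is the neighborhood $\rho\lesssim\Lambda^{16/3}$ of the rim. The other is the layer $x<0$, $z'\lesssim\Lambda$ over the flanges, where $w\lesssim(z'/x)^2$. Hence $N(\frac32T_K^*)$ is bounded by a power of $\Lambda$.

With Eq. (16) this gives the upper bound in Eq. (19). The lower bound comes from any open set on which $\nu_e(0)$ is close to $q_*$. In particular $T_K^*N(\frac32T_K^*)\lesssim A$.

Now split the two regions at $|x|=X=R^{1/2}$. For $|x|\le X$ the volume element is $(1+o(1))\,dl\,dx\,dz$, where $l$ is the arc length along the rim. Also $W=(1+o(1))w$ there. Indeed, with $\rho'=(x^2+z'^2)^{1/2}$, the gap between the rim and its tangent subtends a solid angle $O((z'/R)\ln(R/\rho'))$, whereas $\Omega\gtrsim z'/\rho'$. This part thus obeys Eq. (17), with $N$ restricted to $|x|\le X$.

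It remains to bound the far layer $x<-X$. Convexity gives $W\le w$, and $W\lesssim(z'R^2/|x|^3)^2$ for $|x|\gg R$. At height $z'$ the far layer therefore has weight $O(z'^2/X)$ per unit length of rim, for both $W$ and $w$. The strip $-2X^{1/2}<x<-X^{1/2}$ has weight $\gtrsim z'^2/X^{1/2}$. In both places $T_K$ and $T_e$ equal $e^{O(\delta)}T_f(z')$ at the sites that count. After a shift of the threshold by $e^{O(\delta)}$, the far layer is thus a fraction $O(X^{-1/2})$ of the near part. This proves Eq. (17).

Integrating Eq. (17) over $T$ gives the first formula in Eq. (18), since the shift of the lower limit costs only $O(\delta T_K^*N(\frac32T_K^*))=o(A)$. Finally, $T_K=(1+o(1))T_K^*$ for $z'>X$, and the rest of space has weight $O(R^2X)=o(V)$. So $\langle\min(T_K,2T_K^*)\rangle=(1+o(1))T_K^*$, and the second formula follows.

For every shape $P/V\propto R^{-2}$. For the circular contact of Ref. [2], with $A$ still evaluated in units $k_F=1$,

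$$\langle T_K\rangle\simeq T_K^*+\frac{3\pi}4\,\frac A{(k_FR)^2}. \tag{20}$$

The fraction of enhanced impurities and their excess Kondo temperature therefore fall off with $\alpha=2$ at every weak coupling. By Eq. (19), $A/T_K^*\ge e^{0.178\Lambda}$ for large $\Lambda$. The second term of Eq. (20) dominates when $12\ln(k_FR)\le\Lambda\le(k_FR)^b$, and then $\langle T_K\rangle$ itself is proportional to $d^{-2}$. In this range the contact is much smaller than the screening cloud of every impurity.

The law has a geometrical origin. The enhanced impurities that matter lie along the rim, in a volume proportional to $R$, while the contact probes a volume proportional to $R^3$. Making a large contact smaller raises the weight of these impurities, but not their Kondo temperatures.

The Friedel layers on the flanges also contain enhanced impurities, but from there the orifice is seen almost edge on. An unweighted average over a region containing a flange area of order $R^2$ would give $R^{-1}$ instead. Equations (2) and (15) are pointwise, so they apply to any other choice of weight.

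The amplitude of the Kondo conductance behaves differently. In Ref. [2] it is estimated as $V$ times the average of a bounded function of the scaled coupling. At fixed coupling and temperature that average tends to its bulk value, because all but a vanishing fraction of the weight lies where $\nu\to1$. Within this estimate the amplitude must grow as $R^3$ for large contacts. The dependence $R^{2.2}$ found in Ref. [2] can then only be a crossover.

These results have three limitations. First, $T_K$ is defined by Eq. (14), not by a nonperturbative solution of the Kondo Hamiltonian. Second, the statements are asymptotic: our exponents $a$ and $b$ are small and $\Lambda_0$ has not been evaluated, so we give no error bars for nanometer contacts. Third, $L$ is fixed, as in the size scan of Ref. [2]. Long nanowires with $L\gtrsim d$, which may be closer to the smallest experimental contacts [4], are not covered.

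In summary, the LDOS of a large ballistic PC converges uniformly to that of a straight edge, at each fixed energy. This determines the distribution of the enhanced Kondo temperatures in both logarithmic orders. It replaces the fitted exponent $2.2\pm0.5$ by $\alpha=2$, with an amplitude equal to a single edge integral times the ratio of perimeter to effective volume.

---

[1] I. K. Yanson *et al.*, Phys. Rev. Lett. **74**, 302 (1995).

[2] G. Zaránd and L. Udvardi, Phys. Rev. B **54**, 7606 (1996); cond-mat/9605063.

[3] N. van der Post *et al.*, Phys. Rev. B **53**, R476 (1996).

[4] I. K. Yanson, V. V. Fisun, J. A. Mydosh, and J. M. van Ruitenbeek, cond-mat/0008055.

[5] O. Újsághy, G. Zaránd, and A. Zawadowski, cond-mat/0007245; see also the review cond-mat/0407766.

[6] V. Dobrosavljević, T. R. Kirkpatrick, and G. Kotliar, Phys. Rev. Lett. **69**, 1113 (1992); R. K. Kaul, D. Ullmo, and H. U. Baranger, cond-mat/0306074; S. Kettemann and E. R. Mucciolo, cond-mat/0609279.

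[7] O. Újsághy and A. Zawadowski, cond-mat/9707299.

[8] J. B. Keller, J. Opt. Soc. Am. **52**, 116 (1962).

[9] S. N. Chandler-Wilde and P. Monk, SIAM J. Math. Anal. **37**, 598 (2005).

[10] S. N. Chandler-Wilde and D. P. Hewett, arXiv:1401.2805 and arXiv:1407.6863.

[11] C. S. Morawetz and D. Ludwig, Commun. Pure Appl. Math. **21**, 187 (1968); M. Dafermos and I. Rodnianski, arXiv:0910.4957.

[12] S. Agmon, Ann. Scuola Norm. Sup. Pisa **2**, 151 (1975).

[13] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Chap. 8. For $L=0$ the Wiener boundary estimate replaces the exterior cone condition.

[14] G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge, 1944).

[15] I. O. Kulik, A. N. Omel'yanchuk, and R. I. Shekhter, Sov. J. Low Temp. Phys. **3**, 740 (1977).
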